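\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\normT}[1]{\left\|#1\right\|_{\mathbb T}}
\newcommand{\nablar}{\nabla_{\mathbb R}\text{-}\mathrm{span}}

\title{A short proof of the Bohr obstructions\\ to recurrence along Hardy-field sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Ouyang, Rodr\'iguez-Mart\'in, Xu, and Zhang on Bohr obstructions to thick recurrence along rounded Hardy-field sequences. Their derivative-only obstruction and their full-span obstruction both follow from one application of Lagrange interpolation on a progression with a large step. The argument gives a common refinement. Suppose that $f_i^{(d)}\to0$ for every $i$, that $\rho:\R\to\Z$ satisfies $|\rho(x)-x|\le K$, and that
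\[
\sum_{i=1}^k\sum_{j=0}^{d-1}c_{i,j}f_i^{(j)}(t)\to L\in\R,
\qquad |L|>K\sum_{i=1}^k|c_{i,0}|.
\]
Then there is a basic Bohr set $E$ such that the set of $n$ with $\rho(f_1(n)),\dots,\rho(f_k(n))\in E-E$ is not thick. For nearest-integer rounding, the constant $K=1/2$ is optimal.
\end{abstract}

\begin{center}
\begin{minipage}{0.92\textwidth}
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 37A44; Secondary 37B20, 11B30.

\smallskip
\noindent\textbf{Keywords.} Hardy fields, Bohr sets, thick sets, return times, Lagrange interpolation.
\end{minipage}
\end{center}

\section{Introduction and main results}

\subsection{Background and the criterion of Bergelson--Moreira--Richter}

This note concerns the times at which several rounded Hardy-field sequences all take values in the difference set of a set $E\subset\N$. By Szemer\'edi's theorem~\cite{Sze75}, a set of positive upper density contains arithmetic progressions of every length. Bergelson, Leibman, and Lesigne~\cite{BLL08} determined which polynomial patterns such a set must contain. Frantzikinakis and Wierdl~\cite{FW09} showed that the common difference of a progression can be taken from a suitable Hardy-field sequence. For sequences that are far from polynomials, the good times can even fill arbitrarily long intervals~\cite{BMR20,BMR24,BR26}. A subset of $\N$ containing arbitrarily long intervals is called \emph{thick}.

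We use the notation of~\cite{ORXZ26}. A \emph{rounding map} is a function $\rho:\R\to\Z$ for which $K_\rho:=\sup_x|\rho(x)-x|$ is finite. For instance, $[x]=\lfloor x+1/2\rfloor$ has $K_\rho=1/2$. The return times of $E$ along $u:\N\to\Z$ form the set
\[
R_u(E)=\{n\in\N:u(n)\in E-E\}.
\]
We write $\nablar(f_1,\dots,f_k)$ for the real linear span of all $f_i^{(j)}$ with $j\ge0$.

\begin{theorem}[Bergelson--Moreira--Richter, {\cite[Corollary~A4]{BMR24}}]\label{thm:BMR}
Let $f_1,\dots,f_k$ have polynomial growth and lie in a shift-invariant Hardy field. Suppose that $|g|$ tends to $0$ or to $\infty$ for each $g\in\nablar(f_1,\dots,f_k)$. If $E\subset\N$ has positive upper density and $m\in\N$, then there are $a\in E$ and $n\in\N$ with
\[
a+[f_i(n+q)]\in E\qquad(1\le i\le k,\ 0\le q\le m).
\]
Consequently $\bigcap_iR_{[f_i]}(E)$ is thick. One may also round by $\lfloor\cdot\rfloor$ or $\lceil\cdot\rceil$.
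\end{theorem}

Ouyang, Rodr\'iguez-Mart\'in, Xu, and Zhang~\cite{ORXZ26} proved that this hypothesis is nearly necessary, and answered Questions~6.5 and~6.6 of~\cite{BMR24} in the negative. Our purpose is to simplify their proof.

\subsection{Main results}

Let $\normT{x}$ be the distance from $x\in\R$ to $\Z$. A \emph{basic Bohr set} is a set
\[
B(v_1,\dots,v_r;\varepsilon)=\Bigl\{n\in\N:\max_{1\le s\le r}\normT{nv_s}<\varepsilon\Bigr\},
\qquad v_s\in\R,\quad\varepsilon>0.
\]
Fix an arbitrary rounding map $\rho$. The following are the three main theorems of~\cite{ORXZ26}, with the same lettering.

\begin{mainthm}[Derivative-only obstruction]\label{thm:A}
Suppose that $f_1,\dots,f_k$ lie in a Hardy field and have polynomial growth, and that $|g|$ has a finite nonzero limit for some $g\in\nablar(f_1',\dots,f_k')$. Then $\bigcap_iR_{\rho\circ f_i}(E)$ fails to be thick for some basic Bohr set $E$.
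\end{mainthm}

\begin{mainthm}[Full-span obstruction]\label{thm:B}
Suppose that $f_1,\dots,f_k$ lie in a Hardy field and have polynomial growth, and that $|g|$ has a finite nonzero limit for some $g\in\nablar(f_1,\dots,f_k)$. Then $\bigcap_iR_{\rho\circ(Mf_i)}(E)$ fails to be thick for some $M\in\N$ and some basic Bohr set $E$.
\end{mainthm}

\begin{mainthm}[Empty returns]\label{thm:C}
Let $f_1,\dots,f_k:\N\to\R$, $\lambda_1,\dots,\lambda_k\in\R$, and $N\in\N$ be such that
\begin{equation}\label{eq:C}
\inf_{n\ge N}\normT{\sum_i\lambda_if_i(n)}>K_\rho\sum_i|\lambda_i|.
\end{equation}
Then, for some basic Bohr set $E$, no $n\ge N$ belongs to $\bigcap_iR_{\rho\circ f_i}(E)$.
\end{mainthm}

We obtain Theorems~\ref{thm:A} and~\ref{thm:B} as special cases of one statement, in which the rounding error is weighed only against the coefficients of the undifferentiated functions.

\begin{mainthm}[Common refinement]\label{thm:D}
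Let $d\in\N$, and let $f_1,\dots,f_k:[1,\infty)\to\R$ be eventually $C^d$, with $f_i^{(d)}(t)\to0$ as $t\to\infty$. Suppose that real numbers $c_{i,j}$ and $L$ satisfy
\begin{equation}\label{eq:D}
\lim_{t\to\infty}\sum_{i=1}^k\sum_{j=0}^{d-1}c_{i,j}f_i^{(j)}(t)=L,
\qquad |L|>K_\rho\sum_{i=1}^k|c_{i,0}|.
\end{equation}
Then there are $h\in\N$ and a basic Bohr set $E$ such that $\bigcap_iR_{\rho\circ f_i}(E)$ contains $\{n,n+h,\dots,n+(d-1)h\}$ for only finitely many $n$. In particular, it is not thick.
\end{mainthm}

As in~\cite{ORXZ26}, and earlier in the examples of~\cite[Section~1.3]{BMR24}, the plan is to find a linear relation among translates of the $f_i$ and to test it against a Bohr set. The difficulty is that the coefficients of the relation must be small enough for it to survive rounding.

In~\cite{ORXZ26}, Taylor's formula and a Vandermonde matrix express derivatives through values at consecutive points (Lemma~2.2). The resulting coefficients need not be small. To prove Theorem~\ref{thm:A}, the authors therefore show that these coefficients sum to zero, construct a discrete antiderivative (Lemma~2.3), and telescope it over a long interval. They finish with three statements based on estimates in $\R/2L\Z$ (Propositions~3.1 and~3.2 and Corollary~3.3), and prove Theorem~\ref{thm:C} separately.

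We keep Taylor's formula, but sample at points a large distance $h$ apart. The coefficients for a $j$-th derivative then carry a factor $h^{-j}$, so for $j\ge1$ they are small from the outset. This removes the antiderivative, the telescoping, and the need for separate arguments for Theorems~\ref{thm:A} and~\ref{thm:B}. Normalizing $L=1/2$ lets Theorem~\ref{thm:C} replace the three final statements. That theorem is a single triangle inequality, and the proof we include for it is the one in~\cite{ORXZ26}.

Differentiating the Lagrange interpolant is a classical source of finite-difference formulas; see~\cite{For98}. Widely spaced nodes are also used by Alweiss and Farhangi~\cite{AF26}, in a different recurrence problem, to show that a polynomial bounded on a long interval is almost constant on a short one.

We add two complements. The first shows that the short argument gives the right constant for nearest-integer rounding.

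\begin{proposition}[A converse to Theorem~\ref{thm:D}]\label{prop:sharp}
Let $f_1,\dots,f_k$ have polynomial growth and lie in a shift-invariant Hardy field containing $\R$. Suppose there is $\kappa\in[0,1/2)$ such that $|L|\le\kappa\sum_i|c_{i,0}|$ whenever a finite real combination $\sum_{i,j}c_{i,j}f_i^{(j)}$ has a finite limit $L$. Then $\bigcap_iR_{[f_i]}(E)$ is thick for every $E\subset\N$ of positive upper density.
\end{proposition}

For example, take $f_1=t^{3/2}$ and $f_2=t^{3/2}+\beta$. A convergent combination has $c_{1,0}=-c_{2,0}$ and $L=\beta c_{2,0}$. Thus Theorem~\ref{thm:D} applies to $[\cdot]$ when $|\beta|>1$, and Proposition~\ref{prop:sharp} applies when $|\beta|<1$. Hence the constant $K_\rho=1/2$ in~\eqref{eq:D} cannot be lowered.

The second complement recovers the example with which~\cite{ORXZ26} shows that integer coefficients do not suffice in Theorem~\ref{thm:BMR}. A set is \emph{syndetic} if it has bounded gaps, and \emph{piecewise syndetic} if it contains the intersection of a syndetic set with a thick set.

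\begin{example}[\cite{ORXZ26}]\label{ex:pair}
Let $\alpha$ be irrational, let $f_1=t^{3/2}$ and $f_2=\alpha t^{3/2}+t$, and let $\rho$ be $[\cdot]$, $\lfloor\cdot\rfloor$, or $\lceil\cdot\rceil$. Each integer combination of the $f_i^{(j)}$ tends to $0$ or $\pm\infty$. Yet for some basic Bohr set $E$, the set $R_{\rho\circ f_1}(E)\cap R_{\rho\circ f_2}(E)$ is piecewise syndetic without being thick.
\end{example}

Theorem~\ref{thm:BMR} is used only for these two complements, which are proved in Section~\ref{sec:examples}.

\section{Preliminaries}

\subsection{Basic Bohr sets}

We recall why $B=B(v_1,\dots,v_r;\varepsilon)$ is syndetic, and so has positive lower density. Partition $(\R/\Z)^r$ into finitely many boxes of side less than $\varepsilon$. If $n(v_1,\dots,v_r)$ lies in a box first visited at time $m<n$, then $n-m\in B$. There are only finitely many such first times $m$, so $B$ has bounded gaps.

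\subsection{Hardy fields}

Germs at $+\infty$ of real functions form a ring, and a \emph{Hardy field} is a subfield of this ring that is stable under differentiation. We represent germs by functions on $[1,\infty)$; the choice affects only finitely many return times. A nonzero element is invertible and eventually continuous, so it eventually has constant sign. Applying this to derivatives shows that every element has a limit in $[-\infty,\infty]$. In particular, if $f$ lies in a Hardy field and has polynomial growth, L'H\^opital's rule gives
\begin{equation}\label{eq:decay}
\lim_{t\to\infty}f^{(d)}(t)=d!\lim_{t\to\infty}\frac{f(t)}{t^d}=0
\qquad\text{for all large }d.
\end{equation}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\delta>0$ be the difference between the two sides of~\eqref{eq:C}, and put $E=B(\lambda_1,\dots,\lambda_k;\delta/(2k))$. If $\rho(f_i(n))\in E-E$ for every $i$, then $\normT{\lambda_i\rho(f_i(n))}<\delta/k$ for every $i$, and so
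\[
\normT{\sum_i\lambda_if_i(n)}
\le\sum_i\Bigl(\normT{\lambda_i\rho(f_i(n))}+K_\rho|\lambda_i|\Bigr)
<\delta+K_\rho\sum_i|\lambda_i|.
\]
The right-hand side is the infimum in~\eqref{eq:C}. Hence $n<N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
After dividing the $c_{i,j}$ by $2L$, we have $L=1/2$ and $K_\rho\sum_i|c_{i,0}|<1/2$. The indices $j,q,r$ will run over $0,\dots,d-1$. Let $\ell_q(x)=\prod_{r\ne q}\frac{x-r}{q-r}$. For $h\in\N$ and any polynomial $P$ of degree less than $d$, Lagrange's formula reads $P(s)=\sum_q\ell_q(s/h)P(qh)$. Therefore
\[
P^{(j)}(0)=h^{-j}\sum_q\ell_q^{(j)}(0)\,P(qh).
\]
Apply this to the Taylor polynomial $P(s)=\sum_jf_i^{(j)}(t)s^j/j!$. We have $P^{(j)}(0)=f_i^{(j)}(t)$. Since $f_i^{(d)}\to0$, we also have $P(qh)=f_i(t+qh)+o(1)$ as $t\to\infty$ with $h$ fixed. Substituting in~\eqref{eq:D} gives, for each fixed $h$,
\begin{equation}\label{eq:relation}
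\lim_{t\to\infty}\sum_{i,q}\lambda_{i,q}f_i(t+qh)=\frac12,
\qquad\text{where }\ \lambda_{i,q}=\sum_jc_{i,j}\,h^{-j}\ell_q^{(j)}(0).
\end{equation}
As $h\to\infty$, the number $\lambda_{i,q}$ tends to $c_{i,0}\ell_q(0)$, which is $c_{i,0}$ for $q=0$ and is $0$ otherwise. We can therefore fix $h$ with $K_\rho\sum_{i,q}|\lambda_{i,q}|<1/2$.

By~\eqref{eq:relation}, the $kd$ functions $n\mapsto f_i(n+qh)$ now satisfy~\eqref{eq:C} for some $N$. Theorem~\ref{thm:C} gives a basic Bohr set $E$ such that no $n\ge N$ has $n+qh\in R_{\rho\circ f_i}(E)$ for all $i$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Write $g=\sum_i\sum_{j<d}c_{i,j}f_i^{(j)}$, with $d$ so large that~\eqref{eq:decay} holds for every $f_i$. Being eventually continuous, $g$ itself has a finite limit $L\ne0$. In Theorem~\ref{thm:A} we can take all $c_{i,0}=0$, so Theorem~\ref{thm:D} applies. In Theorem~\ref{thm:B} it applies to $Mf_1,\dots,Mf_k$, with the same coefficients, for every $M\in\N$ such that $M|L|>K_\rho\sum_i|c_{i,0}|$.
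\end{proof}

\section{Examples and sharpness}\label{sec:examples}

\begin{proof}[Proof of Example~\ref{ex:pair}]
An integer combination has the form
\[
\sum_j(a_j+\alpha b_j)(t^{3/2})^{(j)}+b_0t+b_1,\qquad a_j,b_j\in\Z.
\]
It tends to $\pm\infty$ unless $a_0+\alpha b_0=a_1+\alpha b_1=0$. In that case $b_0=b_1=0$, and it tends to $0$.

Since $f_2'-\alpha f_1'=1$, Theorem~\ref{thm:A} gives a set $E=B(v_1,\dots,v_r;\varepsilon)$ for which $R=R_{\rho\circ f_1}(E)\cap R_{\rho\circ f_2}(E)$ is not thick. As in~\cite{ORXZ26}, we find inside $R$ the intersection of a thick set with a Bohr set. Put $E'=B(v_1,\dots,v_r;\varepsilon/2)$. By Theorem~\ref{thm:BMR}, the set $T=R_{\rho\circ f_1}(E')\cap R_{\rho\circ(\alpha f_1)}(E')$ is thick. For $n\in T\cap E'$ we have $\rho(f_1(n))\in E-E$ and
\[
\rho(f_2(n))=n+\rho(\alpha f_1(n))\in(E'+E')-E'\subset E-E.
\]
Thus $R\supset T\cap E'$, and $E'$ is syndetic.
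\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The vectors $(c_{i,0})_{i=1}^k$ arising from convergent combinations form a subspace of $\R^k$. By hypothesis, $(c_{i,0})_i\mapsto L$ is a well-defined linear functional on this subspace, of norm at most $\kappa$ with respect to the $\ell^1$ norm. The Hahn--Banach theorem gives $\theta_1,\dots,\theta_k\in[-\kappa,\kappa]$ such that $L=\sum_ic_{i,0}\theta_i$ for every convergent combination.

Choose $Q\in\N$ with $\kappa+1/(2Q)<1/2$, and put $F_i=Q(f_i-\theta_i)$. Every combination
\[
\sum_{i,j}c_{i,j}F_i^{(j)}=Q\Bigl(\sum_{i,j}c_{i,j}f_i^{(j)}-\sum_ic_{i,0}\theta_i\Bigr)
\]
tends to $0$ or $\pm\infty$. The dilate $QE=\{Qa:a\in E\}$ has positive upper density, so $\bigcap_iR_{[F_i]}(QE)$ is thick by Theorem~\ref{thm:BMR}. For $n$ in this set, write $[F_i(n)]=Qu_i$ with $u_i\in E-E$. Then
\[
|f_i(n)-u_i|\le|\theta_i|+\frac1{2Q}<\frac12,
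\]
so $[f_i(n)]=u_i\in E-E$ for every $i$. Hence $\bigcap_iR_{[f_i]}(E)$ contains a thick set.
\end{proof}

\end{document}
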